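# Unzipping DNA at the critical force – the exact motion of the Y-fork

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the long-chain dynamics of the Y-fork near the critical unzipping force, for Gaussian strands in any dimension, keeping all bubbles and all chain modes. On the time scale $N^3$ the fork is proved to become an explicit one-dimensional diffusion. This establishes the exponents found earlier by simulation and scaling arguments. It also gives their exact amplitudes, the scaling functions and the entire slow spectrum, which depend on the pairing potential only through the critical force. A nonlocal friction changes the dynamic exponent from $3$ to $2+u$.

---

The two strands of a DNA molecule must come apart before they can be copied, and in the cell they do so at a moving fork [1]. A similar fork can be made without enzymes by pulling the strands apart at one end [2]. Bhattacharjee [3] showed that in a minimal model of two Gaussian chains this requires a critical force $g_c$, and that the length of the fork diverges as $(g_c-g)^{-1}$. The equilibrium theory has since been extended to random sequences and made rigorous [4]. Ref. [3] left open how the fork opens in time.

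Sebastian [5] treated the Rouse dynamics above $g_c$ in a mean-field approximation and found an opening time of order $N^2$ for $N$ base pairs. The closest work to ours is that of Marenduzzo, Bhattacharjee, Maritan, Orlandini and Seno [6]. Their lattice simulations at $g_c$ indicated that the fork grows as $t^{1/3}$ and relaxes in a time $N^3$. They explained this by noting that each step of the fork has to move the whole open part. They also predicted $t^{1/(2+u)}$ when the friction of that part grows as the power $u$ of its length. Other treatments assume an equation for the fork coordinate [7]. Such a reduction is not automatic, because at thermal melting the fork has a long memory [8], and Lubensky and Nelson [9] described the dynamics with bubbles as an open problem. The rigorous results that we know of for pinning dynamics [10] concern chains without a pulling force.

We ask three questions. (1) Does a closed equation for the fork follow from the motion of the monomers? (2) Are the exponents of Ref. [6] exact? (3) What are the amplitudes, scaling functions and relaxation rates? All three are answered below, with proofs.

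We use the model of Ref. [3] with discrete monomers. Let $r_i\in\mathbb R^d$, $d\ge1$, be the separation of the $i$th pair, with $r_0=0$, and let $e$ be the unit vector along the force. With $k_BT=1$,

$$
H=\sum_{i=1}^N\Big[\tfrac12|r_i-r_{i-1}|^2+V(r_i)\Big]-g\,e\cdot r_N ,\qquad \mu\propto e^{-H}. \tag{1}
$$

The potential is any bounded measurable $V\le0$ that vanishes outside a ball $B$ centered at the origin. The square well of Ref. [3] is an example. Let $p_n$ be the centered Gaussian density with variance $n$ per component, $P$ the convolution with $p_1$, and $T=Pe^{-V}$ the transfer operator on $L^2(e^{-V}dy)$. We work below the melting point, where there is a bound state:

$$
\Lambda:=\|T\|=e^{g_c^2/2}>1 .
$$

This defines $g_c>0$. The number of open pairs is $M=N-\max\{i:r_i\in B\}$.

The motion is overdamped, $R\dot r=-\nabla H+\text{noise}$, with noise covariance $2R\,\delta(t-t')$. For $0<u\le1$ we choose the friction matrix

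$$
R_{ij}=\tfrac12\big(|i-j+1|^u-2|i-j|^u+|i-j-1|^u\big),
$$

for which any block of $n$ consecutive monomers has total friction $n^u$. The case $u=1$ is the Rouse model, $R=I$. The case $u<1$ realizes the nonlocal friction of Refs. [5,6]. Diagonal dominance gives $0<R\le2I$. Since $V$ may be discontinuous, we define the process by its Dirichlet form [11],

$$
\mathcal E(f)=\mu\big(|\nabla f|_*^2\big),\qquad |\nabla f|_*^2=\sum_{i,j}(R^{-1})_{ij}\,\nabla_if\cdot\nabla_jf . \tag{2}
$$

As $\mu$ is a bounded perturbation of a Gaussian, the relaxation rates are discrete: $0=\gamma_0<\gamma_1\le\gamma_2\le\cdots$.

Throughout, $N\to\infty$ with $g>0$ in the critical window,

$$
\tfrac12N(g_c^2-g^2)\to b\in\mathbb R .
$$

Let $\rho(x)\propto e^{-bx}$ be a probability density on $[0,1]$. Let $X_s$ be the diffusion on $[0,1]$, reflected at both ends, with generator and Dirichlet form

$$
\mathcal L\varphi=\frac{e^{bx}}{g_c^2}\Big(\frac{e^{-bx}}{x^u}\,\varphi'\Big)',\qquad
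\mathcal E_\infty(\varphi)=\frac1{g_c^2}\int_0^1\frac{\varphi'^2}{x^u}\,\rho\,dx . \tag{3}
$$

The form is defined on all absolutely continuous $\varphi$ for which it is finite. Our results are the following.

**(I)** *For every fixed $j\ge1$,*

$$
N^{2+u}\gamma_j\to\lambda_j(b)/g_c^2, \tag{4}
$$

*where $\lambda_j(b)$ is the $j$th eigenvalue of*

$$
v''+\big(\lambda x^u-b^2/4\big)v=0,\qquad v(0)=v(1)=0 . \tag{5}
$$

**(II)** *Prepare the chain in equilibrium at any fixed force $0\le g_0<g_c$, switch the force to $g$, and put $t=N^{2+u}s$. Then $M(t)/N$ and $e\cdot r_N(t)/(g_cN)$ both converge, in finite-dimensional distributions, to $X_s$ with $X_0=0$. For each $s>0$, the total variation distance of the whole chain from $\mu$ converges to that of $X_s$ from $\rho$.*

The derivation first shows that everything except the fork position relaxes in a time $O(N^2)$. It then determines the friction of the fork by matching two bounds. The constants $C$ and $\theta<1$ below are independent of $N$, of the monomer labels and of $f$.

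We begin with the statics. The operator $T$ is self-adjoint and nonnegative, has a positive kernel, and is unitarily equivalent to a compact perturbation of $P$. So $\Lambda$ is a simple isolated eigenvalue. Its normalized eigenfunction $\psi=\Lambda^{-1}T\psi$ is positive, bounded and continuous.

Let $Z_n(y,z)$ be the partition function of $n$ bonds from $y$ to $z$, with $V$ acting on the interior monomers. For $n\ge2$ it is the matrix element of $T^{n-2}$ between $p_1(\cdot-y)$ and $p_1(\cdot-z)$. Hence, uniformly in $y$ and $z$,

$$
\Lambda^{-n}Z_n(y,z)=\psi(y)\psi(z)+O(\theta^n). \tag{6}
$$

Put $w=e^{-V}-1\ge0$. Expanding in the last factor $w$ gives

$$
T^nh=P^nh+\sum_{j=1}^n\int Z_j(\cdot,z)\,w(z)\,P^{n-j}h(z)\,dz .
$$

Insert Eq. (6) and enlarge $\theta$. For bounded $h\ge0$ we obtain, uniformly in space,

$$
\Lambda^{-n}T^nh=\alpha(h)\,\psi+O(\theta^n\sup h),\qquad \alpha(h)=\sum_{i\ge0}\Lambda^{-i}\!\int w\psi\,P^ih , \tag{7}
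$$

with $C^{-1}\inf_Bh\le\alpha(h)\le C\sup h$.

As is usual in pinning problems [12], expand $\prod_i(1+w(r_i))$ in the weight of Eq. (1), and call site $i$ *marked* when the factor $w(r_i)$ is chosen. Site $0$ is always marked. The marks are only a bookkeeping device. They are independent given $r$, and a marked monomer lies in $B$. Set $\sigma_i=r_i$ at marked sites and $\sigma_i=\emptyset$ elsewhere. Let $k$ be the last mark and $m=N-k$. Given $\sigma$, the chain consists of independent Gaussian bridges between consecutive marks, followed by a free Gaussian walk of $m$ steps with mean step $ge$. In particular, $M/N$ and $e\cdot r_N/(g_cN)$ differ from $m/N$ by $o(1)$ in $\mu$-probability.

Write $\mu=\sum_k\pi_k\mu_k$, where $\mu_k$ is the law given $k$, with mean $\langle\cdot\rangle_k$ and variance $\mathrm{Var}_k$. We have

$$
\pi_k\propto e^{mg^2/2}\int Z_k(0,z)\,w(z)\,e^{ge\cdot z}dz,
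$$

with the integral replaced by $1$ for $k=0$. By Eq. (6), $\pi_k$ is proportional, up to bounded factors, to $e^{-m(g_c^2-g^2)/2}$. This is the diverging length of Ref. [3]. In the critical window,

$$
C^{-1}\le N\pi_k\le C,\qquad N\pi_k=\rho(m/N)+O(\theta^k)+o(1). \tag{8}
$$

We record three further consequences.

(a) By Eq. (6), the law of $r_k$ under $\mu_k$ is within $C\theta^k$, in total variation, of a law that does not depend on $k$.

(b) Under $\mu_k$, the probability that $n$ given consecutive sites below $k$ carry no mark is at most $C\Lambda^{-n}$. Indeed, this event replaces $n$ factors $T$ by $P$, and Eq. (7) bounds the remaining factors.

(c) For $a<k$, consider the part of $\mu_k$ in which $a$ is marked, as a measure on $(r,\sigma_{\le a})$. It equals $(\pi_a/\pi_k)\,w(r_k)\prod_{a<i<k}e^{-V(r_i)}\,\mu_a$, and so is at most $C\mu_a$ when $k-a$ is bounded. For $a=k-1$ its mass is at least $1/C$. Therefore $\mu_*:=\mu_k(\,\cdot\mid k-1\text{ marked})$, as a measure on $r$, satisfies $\mu_*\le C\mu_k$ and $\mu_*\le C\mu_{k-1}$.

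Next we control the bubbles, by adapting the bisection method of Ref. [13]. Let $F$ be a function of $\sigma$. For $0\le a<c\le k$, let $W_{ac}$ be the variance of $F$ given all $\sigma_i$ with $i\notin(a,c]$, multiplied by the indicator that $a$ is marked. We claim that, for some fixed $n_0$,

$$
\mathrm{Var}\,F\le C\sum_{c-a\le n_0}\langle W_{ac}\rangle . \tag{9}
$$

This holds under $\mu_k$, and also under $\mu_k$ conditioned on $r_K$ for any $K>k$. That conditioning changes only the weight of $r_k$, which plays no role in the proof.

Fix an interval $(a,c]$ of length $n$, and fix $\sigma$ outside it, with $a$ marked. Averages now refer to this conditional law. We prove by induction on $n$ that

$$
\mathrm{Var}\,F\le A_n\sum\langle W_{a''c''}\rangle,
$$

where the sum runs over the subintervals $(a'',c'']$ of length at most $n_0$, and $A_n$ is bounded. For $n\le n_0$ we can take $A_n=1$.

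For $n>n_0$, put $\ell=\lfloor\sqrt n\rfloor$ and choose a window $(j,j+2\ell]$ in the middle third of the interval. Condition on $\sigma_i$ for $i>j+2\ell$, and let the first mark there be at site $c'$ and position $z$. This affects the sites up to $j+\ell$ only through the factor $T^\ell h(r_{j+\ell})$, where $h=p_{c'-j-2\ell}(\cdot-z)$. Since $z\in B$, we have $\inf_Bh\ge C^{-1}\sup h$, however distant $c'$ is. By Eq. (7) the factor is proportional to $\psi(r_{j+\ell})+O(\theta^\ell)$.

The remaining weight of the sites $(a,j+\ell]$, divided by $\Lambda^{j+\ell-a}$, has mass at most $C$. It integrates $\psi(r_{j+\ell})$ to $\psi(r_a)\ge1/C$. So the conditional law of these sites is within $C\theta^\ell$ of a law that does not depend on the conditioning. Under the latter law, the probability of no mark in $(j,j+\ell]$ is

$$
\Lambda^{-(j+\ell-a)}\,T^{j-a}P^\ell\psi(r_a)/\psi(r_a)\le C\Lambda^{-\ell}.
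$$

Let $\mathcal G_1$ be generated by the $\sigma_i$ with $i>j+2\ell$. Let $\mathcal G_2$ be generated by $\sigma$ up to and including the first mark $a'$ in $(j,j+\ell]$, and by all of $\sigma$ if there is no such mark. We have shown that conditioning on $\mathcal G_1$ changes the probability of any event of $\mathcal G_2$ by at most $C\theta^\ell$. By Ibragimov's inequality [14], the maximal correlation $\kappa$ of $\mathcal G_1$ and $\mathcal G_2$ is at most $C\theta^{\ell/2}$. On mean-zero functions, the sum of the two conditional expectations has norm at most $1+\kappa$. Hence

$$
(1-\kappa)\,\mathrm{Var}\,F\le\langle\mathrm{Var}(F|\mathcal G_1)\rangle+\langle\mathrm{Var}(F|\mathcal G_2)\rangle .
$$

The first conditional variance is $W_{a,j+2\ell}$. The second is $W_{a'c}$, or zero if $a'$ does not exist. Both intervals have length at most $2n/3$, so the induction hypothesis applies. A short subinterval is counted twice only if it lies in the window. Averaging over at least $\sqrt n/7$ disjoint windows, we may take

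$$
A_n=\frac{1+7/\sqrt n}{1-C\theta^{\ell/2}}\;\max_{n'\le2n/3}A_{n'} .
$$

For large $n_0$ the product of these factors is bounded. The interval $(0,k]$ then gives Eq. (9).

We now convert Eq. (9) into bounds in terms of the dynamics. From $R\le2I$ and the Cauchy–Schwarz inequality,

$$
\sum_j|\nabla_jf|^2\le2|\nabla f|_*^2,\qquad \Big|\sum_{j\ge i}\nabla_jf\Big|^2\le(N-i+1)^u\,|\nabla f|_*^2 . \tag{10}
$$

Let $f$ be a function of $r$. It suffices to treat smooth bounded $f$, by approximation. Put

$$
F_k=\langle f\rangle_k,\qquad D_k=\langle|\nabla f|_*^2\rangle_k,\qquad \bar D_k=\sum_{k-n_0\le j\le k}D_j .
$$

For $K\ge k$, let $f_K(r_1,\dots,r_K)$ be the average of $f$ over the free walk beyond site $K$. This function does not depend on $k$. We claim that, for $1\le L\le N$,

$$
\mathrm{Var}_kf_K\le C\big[L^2+(K-k+1)N^u\big]\bar D_k+CN\Lambda^{-L}\sup f^2, \tag{11}
$$

and, if $K>k$,

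$$
\big\langle\mathrm{Var}_k(f_K|r_K)\big\rangle_k\le C\big[L^2+(K-k)^2\big]\bar D_k+CN\Lambda^{-L}\sup f^2 . \tag{12}
$$

For $L=N$ the last terms can be omitted.

We use three standard facts [15]. A Gaussian law with covariance $\Sigma$ satisfies $\mathrm{Var}f\le\langle\nabla f\cdot\Sigma\nabla f\rangle$, so a bridge of $n$ steps has Poincaré constant at most $n^2$. Reweighting a law multiplies this constant by at most the ratio of the largest weight to the smallest. Under a product law, the variance is at most the sum of the mean variances in the separate factors.

For Eq. (12), condition on $r_K$ throughout. Split the variance of $f_K$ into its mean variance given $\sigma$ and the variance of $F=\langle f_K|\sigma\rangle_k$.

In the first part, the bridges of length at most $L$ contribute $CL^2D_k$ in total. Each longer bridge contributes at most $\sup f^2$, and by (b) their mean number is at most $CN\Lambda^{-L}$. The piece beyond $k$ is a free walk for Eq. (11). The Gaussian inequality in its increments, with Eq. (10), gives $(K-k)N^uD_k$. For Eq. (12) this piece is a bridge and gives $2(K-k)^2D_k$.

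For the second part we use Eq. (9). Suppose first that $c<k$, and let $c'$ be the first mark after $c$. Given $\sigma$ outside $(a,c]$, the monomers in $(a,c')$ are independent of the others. They form a bridge reweighted by at most $n_0$ factors $e^{-V}$. Let $\hat f$ be the conditional average of $f_K$ over the other monomers. Then $F$ is a conditional mean of $\hat f$, so

$$
W_{ac}\le C(c'-a)^2\,\Big\langle\sum_{a<j<c'}|\nabla_jf|^2\;\Big|\;\sigma\text{ outside }(a,c]\Big\rangle .
$$

We use this when $c'-c\le L$. Otherwise we use $W_{ac}\le\sup f^2$ and (b). Because $a$ is marked and $c-a\le n_0$, each site $j$ lies in $(a,c')$ for a bounded number of pairs $(a,c)$. These terms therefore sum to at most $CL^2D_k+CN\Lambda^{-L}\sup f^2$.

Suppose finally that $c=k$. Let $\hat f$ be the average of $f_K$ over the bridges before $a$. A conditional variance is at most the mean square deviation from any function of the conditioning variables. By (c), therefore, $\langle W_{ak}\rangle_k$ is at most $C$ times the mean variance of $\hat f$ under $\mu_a$, given $\sigma_{\le a}$ (and $r_K$, for Eq. (12)). The piece beyond $a$ is then a free walk or a bridge. It gives $C(K-a)N^uD_a$ or $C(K-a)^2D_a$, respectively. Since $k-a\le n_0$, this proves Eqs. (11) and (12).

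Taking $L=K=N$ in Eq. (11) and using Eq. (8), we obtain

$$
\sum_k\pi_k\,\mathrm{Var}_kf\le CN^2\,\mathcal E(f). \tag{13}
$$

So any observable that relaxes on the time scale $N^{2+u}$ is, up to a small error, a function of the fork position alone.

We come to the central estimate, the cost of moving the fork by one site. Let $|f|\le N$, $L=\lfloor N^{u/3}\rfloor$ and $\mathcal D_k=\bar D_k+\bar D_{k-1}$. Write $\varepsilon_N$ for errors smaller than every power of $N$. Compare both $F_k$ and $F_{k-1}$ with the mean of $f_k$ under $\mu_*$. By (c), and Eq. (11) with $K=k$, for all $k\ge1$,

$$
|F_k-F_{k-1}|\le CN^{u/2}\mathcal D_k^{1/2}+\varepsilon_N . \tag{14}
$$

For $L\le k\le N-L$ we shall find the exact constant:

$$
|F_k-F_{k-1}|\le g\,m^{u/2}D_k^{1/2}+CN^{u/3}\mathcal D_k^{1/2}+\varepsilon_N . \tag{15}
$$

Set $K=k+L$. Let $q_k(y)$ and $q_{k-1}(y)$ be the means of $f$ given $r_K=y$ under $\mu_k$ and $\mu_{k-1}$. By Eq. (12) and (c), both are close to $f_K$ under $\mu_*$, so

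$$
\mu_*\big((q_k-q_{k-1})^2\big)\le CL^2\mathcal D_k+\varepsilon_N .
$$

Let $\omega$ and $\omega_*$ be the densities of $r_K$ under $\mu_{k-1}$ and $\mu_*$. They are mixtures of Gaussians of variances $L+1$ and $L$, with centers at a bounded distance from $gLe$. The Gaussian integral

$$
\int\frac{p_{L+1}(y-z)^2}{p_L(y)}\,dy=(1-L^{-2})^{-d/2}\,e^{|z|^2/(L-1)} \tag{16}
$$

and the joint convexity of $\omega^2/\omega_*$ give $\int\omega^2/\omega_*\le C$. By the Cauchy–Schwarz inequality,

$$
F_{k-1}=\langle q_k(r_K)\rangle_{k-1}+O(L\mathcal D_k^{1/2})+\varepsilon_N .
$$

Under $\mu_k$ we have $r_K=r_k+gLe+\xi$, where $\xi$ has density $p_L$ and is independent of $r_k$. Under $\mu_{k-1}$ the same formula holds with $r_{k-1}$ in place of $r_k$, and with $\xi$ of density $p_{L+1}(\cdot-ge)$. Hence, by (a),

$$
\langle q_k(r_K)\rangle_{k-1}=\langle q_k(r_K)\,J\rangle_k+\varepsilon_N,\qquad J=\frac{p_{L+1}(\xi-ge)}{p_L(\xi)} .
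$$

Write $J=1+ge\cdot\xi/L+J_2$. The remainder $J_2$ is orthogonal to $1$ and to $\xi$, so Eq. (16) gives $\langle J_2^2\rangle_k=O(L^{-2})$. By Eq. (11), its contribution is at most

$$
CL^{-1}(\mathrm{Var}_kf_K)^{1/2}\le C(N^u/L)^{1/2}\,\mathcal D_k^{1/2}+\varepsilon_N .
$$

In the term linear in $\xi$ we replace $q_k$ by $f_K$, at a cost $CL^{1/2}\mathcal D_k^{1/2}+\varepsilon_N$ by Eq. (12). Gaussian integration by parts in the $L$ increments that make up $\xi$ then yields

$$
F_{k-1}-F_k=\frac gL\sum_{i=k+1}^{K}\Big\langle\sum_{j\ge i}e\cdot\nabla_jf\Big\rangle_k+O\big(N^{u/3}\mathcal D_k^{1/2}\big)+\varepsilon_N .
$$

By Eq. (10), each average is at most $m^{u/2}D_k^{1/2}$ in absolute value. This proves Eq. (15). The leading term is the translation of the open part by $ge$. The rearrangement of the bubbles enters only the correction.

These bounds control the limit of any slow observable. For continuous $\varphi$, write $f_N\to\varphi$ when $f_N-\varphi(m/N)$ tends to zero in $L^2(\mu)$. Suppose that $\mu(f_N^2)\le1$ and that $N^{2+u}\mathcal E(f_N)$ is bounded. We show that, along a subsequence,

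$$
f_N\to\varphi\quad\text{with}\quad\mathcal E_\infty(\varphi)\le\liminf N^{2+u}\mathcal E(f_N). \tag{17}
$$

By Eq. (13), $f_N$ is within $o(1)$ in $L^2(\mu)$ of its conditional mean $F_k$, and $|F_k|\le C\sqrt N$. Clipping $f_N$ to $[-N,N]$ therefore changes it by $o(1)$, and does not increase $\mathcal E$. So we may assume $|f_N|\le N$.

Let $\varphi_N$ interpolate linearly between the values $\varphi_N(m/N)=F_{N-m}$. Equations (8) and (14) give

$$
\int_0^1\varphi_N'^2\,dx\le CN^{2+u}\mathcal E(f_N)+o(1),
$$

and Eq. (8) also bounds $\int\varphi_N^2$. A subsequence thus converges to some $\varphi$ uniformly, and weakly in $H^1$. For fixed $\eta>0$, Eqs. (8) and (15) give

$$
\frac1{g_c^2}\int_\eta^{1-\eta}\frac{\varphi_N'^2}{x^u}\,\rho\,dx\le(1+o(1))\,N^{2+u}\sum_k\pi_kD_k+o(1).
$$

The sum is $\mathcal E(f_N)$. Weak lower semicontinuity, followed by $\eta\to0$, proves Eq. (17). If the $f_N$ are uniformly bounded, no clipping is needed, and their own means $F_k$ converge uniformly.

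For the opposite bound we construct trial functions. Let $\mathbf 1_m$ be the indicator vector of the last $m$ sites. The block property of $R$ gives

$$
\mathbf 1_m\cdot R\mathbf 1_{m'}=G(m,m'):=\tfrac12\big(m^u+m'^u-|m-m'|^u\big),
$$

which is positive for positive arguments. For $x_l\in(0,1)$ and $m_l=\lfloor Nx_l\rfloor$, define

$$
U_l=\frac1{gN^{1+u}}\sum_j(R\mathbf 1_{m_l})_j\;e\cdot r_j .
$$

Under $\mu_k$, split $r_j$ into $r_{\min(j,k)}$ and the increments beyond $k$. Since $|R\mathbf 1_{m_l}|^2\le2N^u$ and $\langle|r_{\min(j,k)}|^2\rangle_k\le CN$, the first part contributes $O(N^{-u/2})$ in $L^2$. The increments contribute a mean $N^{-1-u}\sum_{m'\le m}G(m',m_l)$ and a variance $O(1/N)$. Hence

$$
U_l\to a_l(x):=\int_0^xG(x',x_l)\,dx',
$$

a strictly increasing function of $x$.

Take $\varphi$ with $\varphi'$ continuous and compactly supported in $(0,1)$. Such functions are dense in the domain of $\mathcal E_\infty$. Choose a finite continuous partition of unity $\chi_l\ge0$ on the support of $\varphi'$, with $\chi_l$ supported within $\eta$ of $x_l$. Define $\Psi_l\in C^1(\mathbb R)$ by $\Psi_l(a_l(x))=\int_0^x\varphi'\chi_l$, extended by constants. Then

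$$
f_N=\varphi(0)+\sum_l\Psi_l(U_l)
$$

depends linearly on $\varphi$ and satisfies $f_N\to\varphi$. Differentiating, and using bounded convergence,

$$
N^{2+u}\mathcal E(f_N)\to\frac1{g_c^2}\int_0^1\varphi'^2\sum_{l,l'}\frac{\chi_l\,\chi_{l'}\,G(x_l,x_{l'})}{G(x,x_l)\,G(x,x_{l'})}\;\rho\,dx . \tag{18}
$$

As $\eta\to0$, the sum tends to $1/G(x,x)=x^{-u}$ uniformly on the support of $\varphi'$. So the right side tends to $\mathcal E_\infty(\varphi)$.

Equations (17) and (18) give convergence of Dirichlet forms in the sense of Ref. [16], and we can now prove (I). The domain of $\mathcal E_\infty$ embeds compactly in $C[0,1]$, so $-\mathcal L$ has discrete spectrum.

Equation (18) and the min-max principle bound $\limsup N^{2+u}\gamma_j$ by the $j$th nonzero eigenvalue of $-\mathcal L$. Conversely, apply Eq. (17) to the first $j+1$ eigenfunctions of the chain. Along a subsequence they have orthonormal limits, and on their span the Rayleigh quotient of $\mathcal E_\infty$ is at most $\liminf N^{2+u}\gamma_j$. The eigenvalues therefore converge.

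To identify them, let $-\mathcal L\varphi=\lambda\varphi/g_c^2$ with $\lambda>0$. The flux $I=e^{-bx}x^{-u}\varphi'$ vanishes at both ends and obeys $I'=-\lambda e^{-bx}\varphi$. So $I''+bI'+\lambda x^uI=0$, and $v=e^{bx/2}I$ solves Eq. (5). These steps are reversible, which proves (I). The eigenvalues of Eq. (5) are simple. By Eq. (17) and induction on $j$, each eigenfunction of the chain also converges, up to sign, to the corresponding eigenfunction of $\mathcal L$.

For (II), let $S_s^N$ be the semigroup of the chain at time $N^{2+u}s$, and $S_s$ that of $X$. Suppose that $|f_N|\le1$ and that

$$
\mu\big(f_N\,\chi(m/N)\big)\to\int\varphi\chi\rho\,dx\quad\text{for every continuous }\chi, \tag{19}
$$

for some measurable $\varphi$ with $|\varphi|\le1$. Fix $s>0$ and expand $h_N=S_s^Nf_N$ in eigenfunctions. Each term converges, and the terms beyond the $j$th have total norm at most $\exp(-sN^{2+u}\gamma_j)$. Hence $h_N\to S_s\varphi$.

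Moreover $|h_N|\le1$ and $N^{2+u}\mathcal E(h_N)\le1/s$. By the remark following the proof of Eq. (17), $\langle h_N\rangle_k-S_s\varphi(m/N)\to0$ uniformly in $k$. For fixed $m$, Eq. (11) with $K=N$ and $L=\lfloor N^{u/3}\rfloor$, together with $\bar D_k\le CN\mathcal E(h_N)$, gives $\mathrm{Var}_kh_N=O(1/N)$.

The initial state $\mu^0$ has the same expansion in marks, with $g_0$ in place of $g$. Under it, $m$ has an exponential tail uniformly in $N$. For fixed $m$, its conditional law has a density proportional to $e^{(g_0-g)e\cdot r_N}$ with respect to $\mu_k$, and this density is bounded in $L^2(\mu_k)$. It follows that

$$
\mu^0(S_s^Nf_N)\to S_s\varphi(0). \tag{20}
$$

Continuous functions of $M/N$ or of $e\cdot r_N/(g_cN)$, bounded by $1$, satisfy Eq. (19). So do their products with functions such as $h_N$. Iterating with the Markov property gives the finite-dimensional distributions.

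Finally, every sequence with $|f_N|\le1$ satisfies Eq. (19) along a subsequence. Equation (20) then bounds the limiting total variation distance from above by that of $X_s$ from $\rho$. Continuous functions of $M/N$ give the matching lower bound. This completes the proof of (II).

Let us see what these results mean for the fork. Put $\nu=1/(2+u)$. At the critical force, Eq. (5) is solved by the Bessel function $\sqrt x\,J_\nu(2\nu\sqrt\lambda\,x^{1/(2\nu)})$. Therefore

$$
\gamma_n\simeq\Big(\frac{j_{\nu,n}}{2\nu g_c}\Big)^2N^{-(2+u)}, \tag{21}
$$

where $j_{\nu,n}$ is the $n$th positive zero of $J_\nu$. For Rouse dynamics the tabulated zero $j_{1/3,1}\approx2.903$ gives the longest relaxation time,

$$
\gamma_1^{-1}\simeq\frac{4g_c^2N^3}{9\,j_{1/3,1}^2}\approx0.0528\,g_c^2N^3 .
$$

Until it first reaches $x=1$, the critical fork moves as on the half-line. There its density is proportional to $s^{-\nu}\exp(-\nu^2g_c^2x^{2+u}/s)$, as substitution in Eq. (3) shows. Taking $N\to\infty$ and then $s\to0$, we find

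$$
\langle M(t)\rangle\simeq\frac{\Gamma(2\nu)}{\Gamma(\nu)}\Big(\frac{t}{\nu^2g_c^2}\Big)^{\nu}. \tag{22}
$$

For $u=1$ this is about $1.05\,(t/g_c^2)^{1/3}$. Equations (21) and (22) give the exponents predicted in Ref. [6], now with their amplitudes. Neither the dimension nor the shape of the well appears except through $g_c$.

Away from $b=0$ there are two further features. First, Eq. (5) contains only $b^2$. The slow spectrum is thus the same at equal distances above and below the threshold, although the two equilibrium states are very different. Its Rayleigh quotient shows that $\lambda_1(b)\simeq b^2/4$ for large $|b|$, the lower bound coming from $x^u\le1$ and the upper bound from functions supported near $x=1$. The longest time in both wings of the window is therefore $4N^u/(g_c-g)^2$.

Second, for $b>0$ the rescaling $x\to bx$, $s\to b^{2+u}s$ removes $b$ from the generator. The static length $2/(g_c^2-g^2)$ of Ref. [3] therefore has an associated time, $g_c^2[2/(g_c^2-g^2)]^{2+u}$. For Rouse dynamics it diverges as $(g_c-g)^{-3}$.

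The proofs cover a homogeneous sequence and Gaussian strands below the melting point, in the critical window and on the time scale $N^{2+u}$. They do not cover the lattice moves simulated in Ref. [6], self-avoidance or helical winding. The case $u<1$ is a model of nonlocal friction and does not include the full hydrodynamic interaction.

To summarize, near the critical force the monomer dynamics reduces exactly to a diffusion of the fork, in which $m$ open pairs have friction $g_c^2m^u$. Bubbles help to set $g_c$ and have no other effect on the slow motion. A force-jump measurement on a homopolymer could test the growth law of Eq. (22), the rate ratios $(j_{\nu,n}/j_{\nu,1})^2$, and the equality of the rates on the two sides of the threshold.

---

[1] A. Kornberg and T. A. Baker, *DNA Replication* (Freeman, New York, 1992).

[2] B. Essevaz-Roulet, U. Bockelmann and F. Heslot, Proc. Natl. Acad. Sci. USA **94**, 11935 (1997).

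[3] S. M. Bhattacharjee, J. Phys. A **33**, L423 (2000); cond-mat/9912297.

[4] D. K. Lubensky and D. R. Nelson, Phys. Rev. Lett. **85**, 1572 (2000); G. Giacomin and F. L. Toninelli, J. Phys. A **40**, 5261 (2007).

[5] K. L. Sebastian, Phys. Rev. E **62**, 1128 (2000).

[6] D. Marenduzzo, S. M. Bhattacharjee, A. Maritan, E. Orlandini and F. Seno, Phys. Rev. Lett. **88**, 028102 (2002); cond-mat/0103142. The predictions concern their regime E.

[7] S. Cocco, R. Monasson and J. F. Marko, cond-mat/0207499, where the fork has a length-dependent rotational friction; J. Paturej, J. L. A. Dubbeldam, V. G. Rostiashvili, A. Milchev and T. A. Vilgis, Soft Matter **10**, 2785 (2014), for desorption.

[8] T. Sakaue, J.-C. Walter, E. Carlon and C. Vanderzande, arXiv:1702.06804.

[9] D. K. Lubensky and D. R. Nelson, Phys. Rev. E **65**, 031917 (2002), Sec. VII.

[10] P. Caputo, F. Martinelli and F. L. Toninelli, Electron. J. Probab. **13**, 213 (2008); H. Lacoin, Commun. Math. Phys. **331**, 21 (2014).

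[11] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes* (de Gruyter, Berlin, 1994).

[12] See, e.g., J.-D. Deuschel and Y. Velenik, Probab. Theory Relat. Fields **116**, 359 (2000).

[13] N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, Probab. Theory Relat. Fields **140**, 459 (2008). Our marks play the part of the facilitating sites in their treatment of the East model.

[14] I. A. Ibragimov, Theory Probab. Appl. **7**, 349 (1962). If $|\Pr(E_2|E_1)-\Pr(E_2)|\le\phi$ for all $E_2\in\mathcal G_2$ and all $E_1\in\mathcal G_1$ of positive probability, then the correlation coefficient of any square-integrable $\mathcal G_1$-measurable and $\mathcal G_2$-measurable variables is at most $2\sqrt\phi$.

[15] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Ch. 4.

[16] U. Mosco, J. Funct. Anal. **123**, 368 (1994); K. Kuwae and T. Shioya, Commun. Anal. Geom. **11**, 599 (2003).
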